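\documentclass[english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\RG}{\mathcal R}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\osc}{\operatorname{osc}}

\title[Diffusion and escape rates]{Diffusion and escape rates for chaotic plane sections of 3-periodic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We consider the chaotic regimes in Novikov's problem that are parametrized by the Rauzy gasket. Avila, Hubert and Skripchenko proved that their diffusion rate is strictly between $1/2$ and $1$ almost everywhere for one invariant measure. We prove that this holds outside a set of smaller Hausdorff dimension than the gasket, and that a single rate is typical in the sense of dimension. We also determine the lower limit left open by their theorem: a typical trajectory with diffusion rate $\nu$ escapes to infinity with exponent exactly $1-\nu$. This law holds for every ergodic measure with log-integrable cocycle.
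\end{abstract}
\maketitle

\section{Introduction}
\subsection{Historical background and main results}
Let $\hat M\subset\R^3$ be a surface invariant under a lattice of rank three, and cut it by a family of parallel planes. The resulting curves model the motion of electrons in a metal placed in a magnetic field, and S.~P.~Novikov \cite{N} asked how they behave at infinity. By the work of A.~Zorich \cite{Z1} and I.~Dynnikov \cite{D1}, an unbounded curve normally stays in a straight strip. Dynnikov also found \emph{chaotic} regimes, in which it wanders over the plane.

The best understood chaotic regimes are parametrized by the Rauzy gasket. Let $M_i$, $i=1,2,3$, be the matrix that replaces the $i$-th coordinate of a vector by the sum of its three coordinates. Let $\RG$ be the set of $\ell\in\R^3$ with $\ell_1+\ell_2+\ell_3=1$ for which there is a sequence $i_0,i_1,\dots$, containing each letter infinitely often, such that all the vectors
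$$\ell^{(0)}=\ell,\qquad \ell^{(n+1)}=M_{i_n}^{-1}\ell^{(n)}$$
are positive. This is the gasket with countably many segments removed. Dynnikov's construction \cite{D2}, recalled in Section \ref{s:sections}, assigns to each $\ell\in\RG$ a surface $\hat M_\ell$ whose sections by the planes $x_2=\mathrm{const}$ are chaotic. For a point $x$ of a regular (that is, nonsingular) trajectory, let $x_t$ be the point at arc length $t$ from $x$. A.~Avila, P.~Hubert and A.~Skripchenko \cite{AHS} constructed an invariant measure of maximal entropy on $\RG$ and proved that, almost everywhere for this measure,
\begin{equation}\label{e:AHS}
\frac12<\limsup_{t\to\infty}\frac{\log d(x,x_t)}{\log t}<1 .
\end{equation}

Much has been learned since about this family. The Hausdorff dimension of $\RG$ is strictly between $1$ and $2$ \cite{AHS0,GM} and equals the affinity dimension \cite{J,JLPX}. The ergodic properties of the foliations are studied in \cite{ACFH,DHS}. As far as we know, however, \eqref{e:AHS} has remained the best result on the diffusion rate. It concerns one particular measure, and it gives no value for the lower limit, although its authors observe from pictures that the limit should not exist. We address both points. Put
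$$D(x,t)=\max_{0\le s\le t}d(x,x_s),\qquad E(x,t)=\inf_{s\ge t}d(x,x_s).$$
The first function measures how far the trajectory has gone, and the second how close it will ever come back.

\begin{theorem}\label{t:dim}
There is a number $\nu_*\in(\frac12,1)$ with the following property. For every $\eps>0$ there is a set $\mathcal E_\eps\subset\RG$ with $\dim_H\mathcal E_\eps<\dim_H\RG$ such that, for every $\ell\in\RG\setminus\mathcal E_\eps$:
\begin{enumerate}
\item[(i)] for all large $t$, uniformly over all regular points $x$,
$$t^{\nu_*-\eps}\le D(x,t)\le t^{\nu_*+\eps};$$
\item[(ii)] almost every plane $x_2=y$ meets $\hat M_\ell$ in a single curve, and each point $x$ of this curve satisfies, for all large $t$,
$$t^{1-\nu_*-\eps}\le E(x,t)\le t^{1-\nu_*+\eps}.$$
\end{enumerate}
\end{theorem}

In particular, the parameters for which \eqref{e:AHS} fails on some regular trajectory form a set of smaller dimension than the gasket.

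For invariant measures we obtain exact exponents. Let $0=n_0<n_1<\cdots$ be the places where the maximal runs of equal letters in $(i_n)$ begin. The \emph{accelerated induction} $G:\RG\to\RG$ sends $\ell$ to the normalization of $\ell^{(n_1)}$. Put $A_n=M_{i_{n-1}}\cdots M_{i_0}$. Then $(A_{n_k})_k$ is a cocycle over $G$.

\begin{theorem}\label{t:erg}
Let $\mu$ be an ergodic $G$-invariant probability measure on $\RG$ with $\int\log n_1\,d\mu<\infty$, and let $\lambda_1\ge\lambda_2\ge\lambda_3$ be the Lyapunov exponents of this cocycle. Then $\nu=-\lambda_3/\lambda_1$ lies in $[\frac12,1)$. For $\mu$-almost every $\ell$, almost every plane section is a single curve, and
$$\lim_{t\to\infty}\frac{\log D(x,t)}{\log t}=\nu,\qquad
\lim_{t\to\infty}\frac{\log E(x,t)}{\log t}=-\frac{\lambda_2}{\lambda_1}=1-\nu .$$
The first limit is uniform over all regular points. The second holds at every point of almost every plane section.
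\end{theorem}

The measure of \cite{AHS}, viewed as an invariant measure for $G$, satisfies these hypotheses, and it is proved there that $\lambda_2>\lambda_3$. So \eqref{e:AHS} is completed as follows.

\begin{corollary}
For the measure of \cite{AHS}, almost every parameter and almost every plane, the limit points of $\log d(x,x_t)/\log t$ as $t\to\infty$ form exactly the interval $[1-\nu,\nu]$, and $0<1-\nu<\frac12<\nu<1$.
\end{corollary}

\begin{remark}
An exceptional set is needed in Theorem \ref{t:dim}. For the periodic sequence $(1^p2^p3^p)^\infty$, the exponents are the logarithms of the moduli of the roots of $X^3-pX^2-pX-1$. For $p=1$ two roots are complex conjugate, so $\nu=\frac12$. For $p\ge5$ there is a root in $(-1,-\frac12)$, so $\nu\to1$ as $p\to\infty$. We do not compute $\nu_*$.
\end{remark}

The link between deviations of leaves and Lyapunov exponents is due to Zorich \cite{Z2}, and the formula $-\lambda_3/\lambda_1$ for the upper limit is in \cite{AHS}. Connectedness of chaotic sections has been studied before; see \cite{S} for examples and \cite{PR} for the related tiling billiards. Here it is a by-product. The new statements are the exponent $1-\nu$ and the estimate of the dimension of the exceptional set.

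\subsection{Organization of the paper}
In Section \ref{s:sections} we replace trajectories by contours of planar graphs. In Section \ref{s:symb} the Rauzy induction is used to group the vertices of these graphs into tiles. In Section \ref{s:shape} we show that a piece of trajectory lies in a thin rectangle, whose length controls $D$ and whose width controls $E$. Section \ref{s:rates} contains a deterministic criterion and the proof of Theorem \ref{t:erg}. In Section \ref{s:thermo} we study a Gibbs measure adapted to the Hausdorff dimension, and in Section \ref{s:final} we prove Theorem \ref{t:dim}.

We write $f\asymp g$ if $f/g$ is bounded above and below by positive constants. The singular values of a matrix are $\sigma_1\ge\sigma_2\ge\sigma_3$, and $\one=(1,1,1)^T$.

\section{Plane sections and systems of isometries}\label{s:sections}
We shall use the following facts \cite[Proposition 2.1]{DHS}. The coordinates of every $\ell\in\RG$ are independent over $\mathbb Q$, and $\ell\mapsto(i_n)$ is a homeomorphism from $\RG$ onto the set of sequences containing each letter infinitely often.

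For a positive vector $\ell$ put $L=\ell_1+\ell_2+\ell_3$ and $h_j=L-\ell_j$. Thus $h=J\ell$, where $J=\one\one^T-I$. One checks that
\begin{equation}\label{e:J}
JM_i=M_i^TJ .
\end{equation}

\subsection{Orbit graphs}
Given $y\in\R$, the \emph{height} of $v\in\Z^3$ is $z(v)=y+\langle h,v\rangle$. The graph $\Gamma(\ell,y)$ has as vertices the points with $0\le z(v)<L$, and two vertices are joined if they differ by a basis vector $e_j$. It is made of orbit graphs of the system of isometries $[0,\ell_j)\to[h_j,L)$, $j=1,2,3$. By rational independence, a vertex is determined by its height.

A \emph{dart} is an oriented edge. It has type $\pm j$ if it goes in the direction $\pm e_j$. A vertex of height $z$ emits a dart $+j$ if and only if $z<\ell_j$, and a dart $-j$ if and only if $z\ge h_j$. At every vertex we arrange six slots in the cyclic order
\begin{equation}\label{e:order}
+1,\ -3,\ +2,\ -1,\ +3,\ -2 ,
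\end{equation}
which is invariant under cyclic relabelling of the indices. The successor of a dart of type $\pm j$ is the first dart after the slot $\mp j$ at its endpoint. A \emph{contour} is a bi-infinite sequence of successive darts.

Let $\Omega$ be the set of pairs (type of a dart, height of its origin). It is a union of six intervals. The successor map $T:\Omega\to\Omega$ is a bijective piecewise translation, so it preserves Lebesgue measure.

\subsection{Dynnikov's model}
Let $\ell\in\RG$, so that $L=1$. Consider the rectangles
\begin{gather*}
Q=[0,1]\times[0,1+\ell_3],\qquad Q_0=[\tfrac35,\tfrac45]\times[\ell_1,h_2],\\
Q_-=[\tfrac15,\tfrac25]\times[0,\ell_3],\qquad Q_+=[\tfrac15,\tfrac25]\times[h_3,1].
\end{gather*}
The surface $\hat M_\ell$ of \cite{AHS} is the boundary of the union of all translates of
$$(Q\setminus Q_0)\times[\tfrac14,\tfrac34]\ \cup\ Q_-\times[0,\tfrac14]\ \cup\ Q_+\times[\tfrac34,1]$$
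by the lattice with basis $g_1=(1,-h_1,0)$, $g_2=(1,h_2,0)$, $g_3=(0,h_3,1)$. A trajectory is \emph{regular} if it meets no face parallel to the cutting planes. All but countably many planes contain only regular trajectories. Put $p(v)=(v_1-v_2,-v_3)$.

\begin{lemma}\label{l:model}
Every regular trajectory in the plane $x_2=y$ follows a contour of $\Gamma(\ell,y)$. It stays at bounded distance from the points $p(v)$, where $v$ runs over the vertices of the contour, and arc length is comparable to the number of darts, up to a bounded error. In a plane with only regular trajectories this is a bijection between trajectories and contours. For any two vertices, $|p(v)-p(v')|\asymp|v-v'|$.
\end{lemma}
\begin{proof}
The translate by $v_1g_1-v_2g_2-v_3g_3$ meets the plane when $z=z(v)\in[0,1+\ell_3)$. It then occupies the unit square at $p(v)$, and each square is occupied once. The square contains a horizontal bar, which is cut if $z\in[\ell_1,h_2)$. The bar has a branch going down if $z<\ell_3$, and a branch going up if $z\in[h_3,1)$. The square on the right has height $z+h_1$ if $z<h_2$, and $z-h_2$ otherwise. The square below a descending branch has height $z+h_3$.

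Hence the squares with $z<1$ are connected exactly as the vertices of $\Gamma(\ell,y)$. Darts $+1,-2$ go right, $-3$ goes up, $+2,-1$ go left, and $+3$ goes down, in agreement with \eqref{e:order}. A square with $z\ge1$ is a dead end: it is attached on the right to a vertex, and on the left it ends at a cut bar. So the section of the solid is a thickening of the graph with bounded dead ends, and its boundary curves are the contours. A regular trajectory in a singular plane is a limit of trajectories from above, which matches our half-open conventions.

Finally, let $m=v-v'$. Then
$$\langle h,m\rangle=(h_1+h_2)m_2+h_1(m_1-m_2)+h_3m_3$$
has modulus less than $1$, and $h_1+h_2>1$. Thus $|m_2|<1+|p(m)|_1$, which gives the last claim.
\end{proof}

We orient trajectories along the contours. The estimates below hold equally for the opposite orientation, with $T^{-1}$ in place of $T$.

\begin{remark}
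Lemma \ref{l:model} is all that we use about the surface. The same contours describe the sections of the regular skew polyhedron $\{4,6\,|\,4\}$ of \cite{DD} by the planes $\langle h,x\rangle=\frac12-y$. Indeed, this polyhedron bounds the union of the cubes of side $\frac12$ centred at $\Z^3$ and of the bars joining adjacent cubes. The plane meets the cube at $v$ when $0\le z(v)\le1$. It passes through a bar when it meets both adjacent cubes, and it meets the faces of a cube in the order \eqref{e:order}. So both theorems also hold for this fixed surface, with the direction $h$ as parameter.
\end{remark}

\subsection{Minimality}
The letter $i=i_0$ is the \emph{winner}, and the other two are the \emph{losers}. We have $\ell_i>L/2$ and $\delta:=h_i=\min_jh_j<\ell_i$. A vertex is \emph{low} if its height is less than $\delta$. A low vertex emits the dart $+i$ and no dart of negative type. If its height is at least the larger of the two losing lengths, it emits only $+i$, and we call it a \emph{low leaf}. A contour goes round a low leaf exactly when it has consecutive darts of types $-i,+i$.

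The \emph{Arnoux--Rauzy map} \cite{AR} acts on a circle divided into three arcs of lengths $2\ell_j$. It exchanges the halves of each arc and then rotates the circle by half a turn. It is minimal for every $\ell\in\RG$ \cite[Proposition 3.1]{DHS}. Its relation to Novikov's problem is explained in \cite{DHS}. We check directly what we need.

\begin{lemma}\label{l:min}
For $\ell\in\RG$ no contour is periodic, and there is $K$ such that any $K$ consecutive darts of a contour go round a low leaf.
\end{lemma}
\begin{proof}
Call an empty slot $-j$ a \emph{vacancy}. It is described by a pair $(j,z)$ with $z\in[0,h_j)$. As $\ell_j<h_{j'}$ for $j\ne j'$, each positive dart is immediately preceded by a vacancy and each negative dart is immediately followed by one. Following \eqref{e:order}, we find that the vacancy after $(1,z)$ is
$$\begin{cases}
(1,z+h_3)\text{ or }(3,z+h_3-h_1)&\text{if }z<\ell_3,\\
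(2,z)\text{ or }(1,z-h_2)&\text{if }z\ge\ell_3,
\end{cases}$$
where in each line exactly one of the two pairs is a vacancy. At most two darts are traversed on the way.

Place the intervals $[0,h_j)$ on a circle in the order $2,1,3$. The map just computed is the translation by $h_3$ on the initial part of length $\ell_3$ of the interval with label $1$, and by $-h_2$ on its final part of length $\ell_2$. Together with the cyclic relabellings of this rule, this is the Arnoux--Rauzy map. A minimal interval exchange has no periodic orbit, and all its orbits enter a given interval within a bounded time. Apply this to the interval of vacancies $(i,z)$ at low leaves.
\end{proof}

\section{Symbolic dynamics}\label{s:symb}
In this section we group vertices into tiles and show that neighbouring vertices quickly fall into a common tile. The induction is that of \cite{D2}, performed at the left end of the interval. The same tiles appear in the theory of thin discrete planes \cite{DV,BJJP}.

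\subsection{The Rauzy induction}
Let $i$ be the winner and $\ell'=M_i^{-1}\ell$. Then $L'=L-\delta$, $h'_i=h_i$, and $h'_j=h_j-\delta$ for $j\ne i$. For each low vertex $v$, contract the edge from $v$ to $v+e_i$. The vertex $v+e_i$ is not low.

\begin{lemma}\label{l:ind}
The map $v\mapsto M_iv$ identifies the contracted graph, with its cyclic orders, with $\Gamma(\ell',y-\delta)$. The new contours are obtained from the old ones by deleting the contracted darts.
\end{lemma}
\begin{proof}
We may take $i=1$. Since $h=M_1^Th'$, the vertices that are not low correspond to the vertices of $\Gamma(\ell',y-\delta)$. An edge of type $j\ne1$ starts at a low vertex $v$ and ends at a vertex that is not low. It now joins $v+e_1$ to $v+e_j$, and $M_1(e_j-e_1)=e_j$. Its new starting height is $z(v)\in[0,\ell_j)$, as required. The surviving edges of type $1$ have new starting heights in $[0,\ell_1-\delta)=[0,\ell'_1)$.

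At $v+e_1$ the slots $+2$ and $+3$ were empty. The contraction replaces the dart $-1$, which lies between them, by the darts $+2,+3$ of $v$ (those that exist), in this order. Hence \eqref{e:order} is preserved. The last claim is a general property of the contraction of edges that are not loops.
\end{proof}

Iterating, we obtain graphs of \emph{level} $n$, with data $\ell^{(n)},h^{(n)},L_n,\delta_n$, and $h=A_n^Th^{(n)}$. A vertex $v$ of level $0$ has an \emph{ancestor} $\rho_n(v)$ of level $n$, whose height we denote by $z_n$. With $\epsilon_n=1$ if $z_n<\delta_n$ and $\epsilon_n=0$ otherwise,
\begin{equation}\label{e:anc}
\rho_{n+1}(v)=M_{i_n}\rho_n(v)+\epsilon_ne_{i_n},\qquad z_{n+1}=z_n-(1-\epsilon_n)\delta_n .
\end{equation}
The vertices with a given ancestor form a finite tree, called a \emph{tile}. A \emph{cylinder of depth $n$} is a nonempty set of heights $z_0$ with prescribed $\epsilon_0,\dots,\epsilon_{n-1}$. Put
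$$\xi^{(n)}=A_n\one,\qquad N_n=\tfrac12(|\xi^{(n)}|_1-1).$$
Note that $\langle h^{(n)},\xi^{(n)}\rangle=\langle h,\one\rangle=2$.

\begin{lemma}\label{l:cyl}
There are $N_n$ cylinders of depth $n$. Each is an interval that $z_0\mapsto z_n$ translates onto some $[0,\zeta)$ with $\delta_n\le\zeta\le L_n$. Consequently a tile of level $n$ has at most $N_n$ vertices, and exactly $N_n$ if its ancestor is low.
\end{lemma}
\begin{proof}
We claim that one cylinder has $\zeta=L_n$ and that the others consist of $w_j$ cylinders with $\zeta=h^{(n)}_j$, $j=1,2,3$, where $2w+\one=\xi^{(n)}$. This holds for $n=0$. At the next step a cylinder splits into a part with image $[0,\delta_n)$ and a part with image $[0,\zeta-\delta_n)$. The second part is empty when $\zeta=h_{i_n}^{(n)}$. So $w_{i_n}$ becomes $1+w_1+w_2+w_3$ and the other $w_j$ do not change. This proves the claim. The vertices of a tile correspond to the preimages of the height of its ancestor.
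\end{proof}

\subsection{Neighbours}
Two vertices of the same level are \emph{neighbours} if their heights differ by one of the nine numbers $h_j$, $|\ell_j-\ell_{j'}|$, $2\ell_j$ of that level.

\begin{lemma}\label{l:nb}
Let $\ell\in\RG$.
\begin{enumerate}
\item[(a)] Any two vertices $v,v'$ are joined by a chain of neighbours that stays within $|\cdot|_1$-distance $|v-v'|_1$ of $v$.
\item[(b)] The ancestors of two neighbours are equal or are neighbours.
\item[(c)] A vertex of height $0$ and any of its neighbours have a common ancestor.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Write $v'-v$ as a sum of $|v-v'|_1$ steps $\pm e_j$ and perform them in a suitable order. If all remaining steps have the same sign, any order keeps the height in $[0,L)$. Otherwise some steps $e_j$ and $-e_{j'}$ remain. If neither is possible from the current height $z$, then $\ell_j\le z<h_{j'}$. In that case $0<z+h_j-h_{j'}<L$, and we perform both at once.

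(b) Let the winner be $1$ and let the heights be $z$ and $z+q$. After one step the difference is $|q-\delta|$ if $z<\delta\le z+q$, and $q$ otherwise. The value $q=2\ell_1$ exceeds $L$ and does not occur. For $q=h_2$ we always have $z<\delta\le z+q$. Up to exchanging $2$ and $3$, the possibilities are therefore
$$\begin{array}{c|c|c|c|c|c}
q&h_1&h_2&\ell_1-\ell_2&|\ell_2-\ell_3|&2\ell_2\\ \hline
\text{if unchanged}&h'_1&&h'_2&|\ell'_2-\ell'_3|&2\ell'_2\\
|q-\delta|&0&h'_2&|\ell'_1-\ell'_2|&2\min(\ell'_2,\ell'_3)&|\ell'_2-\ell'_3|
\end{array}$$

(c) The ancestors of the first vertex all have height $0$. The height $q$ of the second is unchanged if $q<\delta$, and becomes $q-\delta$ otherwise. We read its evolution from the table, using that every letter eventually wins. A height $2\ell_j$ keeps this form or becomes a difference of two lengths, and the latter happens before $j$ wins. A height $\ell_j-\ell_{j'}>0$ keeps this form or becomes $h_{j'}$, and the latter happens before $j'$ wins. A height $h_j$ keeps this form until $j$ wins, and then becomes $0$.
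\end{proof}

\subsection{Good times}
\begin{definition}
A set $U\subset\RG$ is \emph{admissible} if there are $\eta>0$ and $K\ge2$ such that for all $\ell\in U$:
\begin{enumerate}
\item[(U1)] $\ell_j\ge\eta$ for all $j$;
\item[(U2)] any $K$ consecutive darts of a contour go round a low leaf;
\item[(U3)] a vertex of height less than $\eta$ has the same ancestor of level $K$ as all its neighbours.
\end{enumerate}
\end{definition}

\begin{lemma}\label{l:adm}
Every $\ell^\circ\in\RG$ has an admissible open neighbourhood in $\RG$.
\end{lemma}
\begin{proof}
Choose $K$ so that Lemma \ref{l:min} holds at $\ell^\circ$ and the common ancestors in Lemma \ref{l:nb}(c) appear by level $K$. The first $K$ winners are constant near $\ell^\circ$. A nonzero integral linear form does not vanish at $\ell^\circ$, so its sign is also constant near $\ell^\circ$.

The initial heights from which a given word of $K$ dart types is read form an intersection of half-open intervals, whose endpoints are integral linear forms in $\ell$. So the set of words that occur is constant near $\ell^\circ$, which gives (U2).

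If $z$ is smaller than the nine numbers $q$, the neighbours of a vertex of height $z$ have heights $z+q$. Their existence, and the first $K$ digits $\epsilon_n$ of $z$ and $z+q$, are decided by finitely many inequalities $z+\phi(\ell)\ge0$ with $\phi$ an integral linear form. For small $z\ge0$ and $\ell$ near $\ell^\circ$, the outcomes are the same as for $z=0$ and $\ell=\ell^\circ$. This gives (U3). Condition (U1) is clear.
\end{proof}

Fix an admissible set $U$. We call $k\ge1$ a \emph{good time} for $\ell$ if $G^k\ell\in U$. Until the end of Section \ref{s:rates}, the constants $C,c>0$ and $\theta\in(0,1)$ depend only on $U$. If $k$ is good and $n=n_k$, then $h^{(n)}_j\ge2\eta L_n$ for all $j$. Hence
\begin{equation}\label{e:NL}
L_n|\xi^{(n)}|_1\le1/\eta .
\end{equation}

\begin{lemma}\label{l:avoid}
Let $\mathcal J$ be a set of $r$ good times, all at least $k$. For $j\in\mathcal J$ let $I_j\subset[0,\delta_{n_j})$ be an interval of length at least $\eta L_{n_j}$. Then the set of heights $z_{n_k}\in[0,L_{n_k})$ such that $z_{n_j}\notin I_j$ for all $j\in\mathcal J$ has measure at most $C\theta^rL_{n_k}$.
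\end{lemma}
\begin{proof}
At each good time $L$ is multiplied by at most $1-2\eta$. Keeping a fixed proportion of $\mathcal J$, we may therefore assume that $L_{n_{j'}}\le\eta L_{n_j}/3$ for consecutive elements $j<j'$.

Apply Lemma \ref{l:cyl} starting from level $n_k$. A cylinder defined by the digits before level $n_j$ is translated onto an interval that contains $I_j$ and has length at most $L_{n_j}$. Its subcylinders defined by the digits before level $n_{j'}$ have length at most $L_{n_{j'}}$. Those that are sent into $I_j$ thus have total length at least $\eta L_{n_j}/3$. So at each stage we discard a union of cylinders making up at least a fraction $\eta/3$ of what remains.
\end{proof}

\section{The cocycle and the shape of trajectories}\label{s:shape}
Put
$$t_k=2N_{n_k},\qquad a_k=1/\sigma_3(A_{n_k}),\qquad b_k=1/\sigma_2(A_{n_k}).$$
Since the determinant is $1$, we have $a_kb_k=\|A_{n_k}\|\asymp t_k$. We shall see that, at a good time, a piece of contour with $t_k$ darts has length about $a_k$ and width about $b_k$.

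\subsection{Contraction}
Let $\osc(m)=\max_jm_j-\min_jm_j$. On the plane orthogonal to a positive vector this is a norm, and $|m|_\infty\le\osc(m)\le2|m|_\infty$. The next lemma is a form of the Pisot property of Avila and Delecroix \cite{AD}.

\begin{lemma}\label{l:osc}
For nonzero $m\perp h$, the sequence $\osc(A_nm)$ does not increase. It strictly decreases over any two consecutive steps with different winners. In particular $b_k\ge c$, and $\liminf_k\frac1k\log b_k>0$ almost everywhere for every $G$-invariant probability measure.
\end{lemma}
\begin{proof}
Let $u=Jm$. Then $\osc(u)=\osc(m)$ and $\langle\ell,u\rangle=0$, so $\min u<0<\max u$. If the winner is $1$, then by \eqref{e:J} $u$ becomes $u'=(u_1,u_1+u_2,u_1+u_3)$. Thus
$$\osc(u')=\osc(0,u_2,u_3)\le\osc(u).$$
Equality requires $u_2$ and $u_3$ to be the two extreme coordinates of $u$. Then $u'_1$ is strictly between $u'_2$ and $u'_3$, and equality is impossible at the next step if the winner changes.

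By compactness, the norm of $A_{n_2}$ on $h^\perp$ with respect to $\osc$ is less than $1$ for each $\ell$. Moreover $\sigma_2(A)$ is at most the norm of the restriction of $A$ to any plane. The last claim follows from Birkhoff's theorem for $G^2$.
\end{proof}

Let $\pi_n m=m-\frac12\langle h^{(n)},m\rangle\xi^{(n)}$ be the projection onto $(h^{(n)})^\perp$ along $\xi^{(n)}$. Then $M_{i_n}\pi_n=\pi_{n+1}M_{i_n}$.

\begin{lemma}\label{l:lin}
Let $k$ be good and $n=n_k$. For any vertices $v,v'$ of level $0$,
\begin{gather}
|\rho_n(v')-\rho_n(v)-A_n\pi_0(v'-v)|\le Ck,\label{e:lin}\\
|A_n\pi_0(v'-v)|\le C|v'-v|/b_k .\label{e:res}
\end{gather}
\end{lemma}
\begin{proof}
Put $\Theta_j=\pi_j\rho_j(v)-A_j\pi_0v$, so that $\Theta_0=0$. Consider a maximal run of $p$ letters, say $1$, that ends at level $j$. By \eqref{e:anc},
$$\Theta_j=M_1^p\Theta_{j-p}+q\,\pi_je_1\qquad\text{with }0\le q\le p.$$
Write $h,\xi$ for the vectors of level $j$. Then
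$$\pi_je_1=\tfrac12(h_2\xi_2+h_3\xi_3,\,-h_1\xi_2,\,-h_1\xi_3).$$
We have $\xi_1\ge p(\xi_2+\xi_3)$ and $h_1\xi_1\le2$, so $h_1(\xi_2+\xi_3)\le2/p$. The next winner is not $1$, so $h_1>L_j/2$ and $h_2,h_3\le2h_1$. Therefore $\osc(\pi_je_1)\le3/p$. By Lemma \ref{l:osc}, $\osc(\Theta_n)\le3k$, and the same holds for $v'$. For $m=\rho_n(v')-\rho_n(v)$ we have $|\langle h^{(n)},m\rangle|<L_n$, so $|m-\pi_nm|\le C$ by \eqref{e:NL}. This proves \eqref{e:lin}.

Now let $m\perp h$. Write $A_nm=\alpha f+m'$, where $f$ is a nonnegative unit vector along the major axis of the image of the unit ball and $|m'|\le|m|/b_k$. The vector $A_nm$ is orthogonal to $h^{(n)}$, and $\langle f,h^{(n)}\rangle\ge c|h^{(n)}|$ by (U1). Hence $|\alpha|\le C|m'|$, which gives \eqref{e:res}.
\end{proof}

\subsection{Diffusion}
From now on a piece of contour is drawn in the plane by means of $p$, each dart being placed at its origin.

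\begin{proposition}\label{p:rect}
For each good $k$ there is a direction in the plane such that every piece of contour with $t_k$ darts lies in a rectangle with a side $Cka_k$ in this direction and the other side $Ckb_k$. The diameter of every such piece is at least $ca_k/k$.
\end{proposition}
\begin{proof}
Let $n=n_k$. By Lemma \ref{l:cyl}, going round the tile of a low leaf of level $n$ takes exactly $t_k$ darts. By (U2), our piece therefore contains at most $K$ darts that survive to level $n$. So any two of its vertices satisfy $|\rho_n(v')-\rho_n(v)|\le K$, and \eqref{e:lin} gives $|A_n\pi_0(v'-v)|\le Ck$. Also $|v'-v-\pi_0(v'-v)|\le C$. The preimage under $A_n$ of a ball of radius $Ck$ lies within distance $Ckb_k$ of its major axis, which has length $2Cka_k$. Applying $p$ gives the rectangle.

By Lemma \ref{l:min} the $t_k$ darts are distinct, so they occupy at least $t_k/6$ points of $\Z^2$. A set of diameter $R\ge1$ in a strip of width $Ckb_k$ contains at most $CRkb_k$ such points. Thus $R\ge ct_k/(kb_k)\ge ca_k/k$.
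\end{proof}

\subsection{Returns}
For $\omega\in\Omega$ let $X_s(\omega)\in\Z^2$ be the displacement after $s$ darts. We show that the contour usually comes back to within about the width of the rectangle. The counting is in the spirit of Atkinson's recurrence argument \cite{At}.

\begin{proposition}\label{p:return}
There is a constant $C_1$ with the following property. If $k<k'$ are good and $t_{k'}\ge2t_k$, then the set
$$F=\{\omega\in\Omega:\ |X_s(\omega)|>C_1k'b_{k'}\text{ for all }s\ge t_k\}$$
has measure at most $C(kk'b_k/b_{k'}+k/a_k)$.
\end{proposition}
\begin{proof}
Choose a linear functional $g$ of norm $1$ on the plane whose gradient makes an angle at most $\pi/4$ with both directions given by Proposition \ref{p:rect} for $k$ and $k'$. Fix $\omega$. The points $X_s$, $0\le s\le2t_{k'}$, lie in a rectangle with sides $Ck'a_{k'}$ and $Ck'b_{k'}$.

Suppose that $0\le s<t_{k'}$ and $T^s\omega\in F$. If $C_1$ is large enough, then $|g(X_{s'})-g(X_s)|>1$ for all $s'\in[s+t_k,2t_{k'}]$. Since $g(X_{s'})$ changes by at most $1$ per step, this difference has constant sign. We count the times $s$ for which it is positive; the other case is symmetric.

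Put $m_j=\min\{g(X_{s'}):jt_k\le s'\le2t_{k'}\}$. This sequence is nondecreasing, with total increase at most $Ck'a_{k'}$. A time $s$ of the kind considered with $jt_k\le s<(j+1)t_k$ satisfies
$$m_j\le g(X_s)<m_{j+2}.$$
The points of this block of times lie in a strip of width $Ckb_k$ transverse to the level lines of $g$, and each point is visited at most six times. So the block contains at most $Ckb_k(m_{j+2}-m_j+1)$ such times. Summing over $j$, we get
$$\#\{0\le s<t_{k'}:T^s\omega\in F\}\le Ckb_k\,(k'a_{k'}+t_{k'}/t_k).$$
Integrate over $\omega$, use the invariance of the measure, and divide by $t_{k'}\asymp a_{k'}b_{k'}$.
\end{proof}

\subsection{Escape}
In the opposite direction, the contour usually exhausts a ball of radius $b_k$ about its starting point and then leaves it for ever.

\begin{proposition}\label{p:escape}
Let $k$ be good, and suppose that each of $[k,k'-K]$ and $[k',k'']$ contains at least $r\ge1$ good times. There is a set of heights of measure at most $Ck^3\theta^r$ such that, for any vertex $v$ with height outside it, all darts whose origin $v'$ satisfies $|v'-v|\le b_k$ lie on one piece of contour with at most $t_{k''}$ darts.
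\end{proposition}
\begin{proof}
Let $n=n_k$. Apply Lemma \ref{l:avoid} to the good times in $[k,k'-K]$, with $I_j=[0,\eta L_{n_j})$. It gives a set $Z\subset[0,L_n)$ of measure at most $C\theta^rL_n$. By (U3) and Lemma \ref{l:nb}(b), a vertex of level $n$ with height outside $Z$ has the same ancestor of level $n_{k'}$ as all its neighbours.

By Lemma \ref{l:lin}, $|v'-v|\le b_k$ implies $|\rho_n(v')-\rho_n(v)|_1\le C_2k$ for some constant $C_2$. Let $Z'$ be the part of $[0,L_n)$ covered by the sets $Z-\langle h^{(n)},m\rangle$, where $m\in\Z^3$ and $|m|_1\le C_2k$. If the height of $\rho_n(v)$ is not in $Z'$, then Lemma \ref{l:nb}(a) shows that all these $v'$ lie in the tile of $v$ of level $n_{k'}$. By Lemma \ref{l:cyl} and \eqref{e:NL}, the initial heights with $z_n\in Z'$ have measure at most $N_n|Z'|\le Ck^3\theta^r$.

Next apply Lemma \ref{l:avoid} from level $0$ to the good times in $[k',k'']$, taking for $I_j$ the interval of heights of low leaves. Its length is the smallest coordinate of $\ell^{(n_j)}$, hence at least $\eta L_{n_j}$. Outside a set of measure $C\theta^r$, some ancestor of $v$ of level between $n_{k'}$ and $n_{k''}$ is a leaf. Its tile is a finite tree, attached to the rest of the graph by one edge, and it contains all the $v'$. The contour that enters by this edge traverses every dart of the tile and leaves, using at most $t_{k''}$ darts.
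\end{proof}

\section{Lyapunov exponents and the two rates}\label{s:rates}
\begin{definition}
Fix $U$, $\lambda>0$ and $\nu\in[\frac12,1)$. A parameter $\ell$ is \emph{$\eps$-regular} if for all large $k$:
\begin{enumerate}
\item[(R1)] $|\log t_k-\lambda k|\le\eps\lambda k$ and $|\log a_k-\nu\lambda k|\le\eps\lambda k$;
\item[(R2)] the interval $[k,(1+\eps)k]$ contains at least $\sqrt k$ good times.
\end{enumerate}
\end{definition}

\begin{theorem}\label{t:reg}
There is $C_\nu$ such that, for all sufficiently small $\eps$, every $\eps$-regular parameter satisfies (i) and (ii) of Theorem \ref{t:dim} with $\nu$ in place of $\nu_*$ and $C_\nu\eps$ in place of $\eps$.
\end{theorem}
\begin{proof}
Implied constants in $O(\eps)$ depend only on $\nu$. By (R1),
\begin{equation}\label{e:b}
|\log b_k-(1-\nu)\lambda k|\le2\eps\lambda k+C .
\end{equation}
By (R1) and (R2), for every large $t$ there are good times $k<k'$, both equal to $(1+O(\eps))\lambda^{-1}\log t$, with $Ct_k\le t\le ct_{k'}$. Lemma \ref{l:model} and Proposition \ref{p:rect} give
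$$ca_k/k-C\le D(x,t)\le Ck'a_{k'}$$
for all regular $x$. This proves (i).

We turn to the \textbf{lower bound} for $E$. For each large good $k$ apply Proposition \ref{p:escape} with $k'=\lceil(1+\eps)k\rceil+K$, $k''=\lceil(1+\eps)k'\rceil$ and $r=\lceil\sqrt k\rceil$. The series $\sum k^3\theta^{\sqrt k}$ converges. So, for almost every height, the conclusion holds for all large good $k$. The heights in $\Gamma(\ell,y)$ belong to the countable set $y+\langle h,\Z^3\rangle$, so for almost every $y$ this is true at every vertex. As $b_k\to\infty$, there is then only one contour. It traverses no dart twice, and hence
$$E(x,Ct_{k''})\ge cb_k-C$$
for all large good $k$. Given $t$, choose a good $k=(1+O(\eps))\lambda^{-1}\log t$ with $Ct_{k''}\le t$ and use \eqref{e:b}.

For the \textbf{upper bound}, associate with each large good $k$ a good $k'$ such that
$$\Big(1+\frac{10\eps}{1-\nu}\Big)k\le k'\le(1+O(\eps))k\le2k .$$
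Then $t_{k'}\ge2t_k$, and \eqref{e:b} gives $b_k/b_{k'}\le Ce^{-4\eps\lambda k}$. Also $a_k\ge e^{\lambda k/4}$. So the bounds in Proposition \ref{p:return} are summable over $k$. As before, at every point of almost every plane section,
$$E(x,ct_k)\le Ck'b_{k'}$$
for all large good $k$. Given $t$, choose a good $k=(1+O(\eps))\lambda^{-1}\log t$ with $ct_k\ge t$ and use \eqref{e:b} again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:erg}]
We have $\|A_{n_1}^{\pm1}\|\asymp n_1$, so the exponents exist. Their sum is zero, and $\lambda_2<0$ by Lemma \ref{l:osc}. Hence $\lambda_1>0$, $\nu\in[\frac12,1)$ and $1-\nu=-\lambda_2/\lambda_1$. Let $U$ be an admissible neighbourhood of a point of the support of $\mu$, and take $\lambda=\lambda_1$. By the subadditive ergodic theorem and Birkhoff's theorem, almost every $\ell$ is $\eps$-regular for every $\eps>0$. Apply Theorem \ref{t:reg} along a sequence $\eps\to0$.
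\end{proof}

The corollary follows because $E(x,t)\le d(x,x_t)\le D(x,t)$, the value $D(x,t)$ is attained at a time at most $t$, the value $E(x,t)$ is approached at times at least $t$, and $\log d(x,x_t)/\log t$ is continuous for large $t$.

\section{Thermodynamical formalism}\label{s:thermo}
In this section we construct a Gibbs measure whose weights are the covering sums for $\dim_H\RG$, and we prove that its Lyapunov spectrum is simple.

\subsection{Coding}
Let $Se_j=e_{j+1}$, with indices taken modulo $3$. Code each maximal run of $(i_n)$ by a pair $(p,\pm1)$, where $p$ is its length and $\pm1$ is the difference between the next letter and its own. This identifies $\RG$, modulo cyclic relabelling, with a subset of the full shift on the alphabet $\mathbb N\times\{\pm1\}$, and $G$ becomes the shift. The only sequences omitted are those whose signs eventually alternate.

Put $B_{(p,\pm1)}=M_1^pS^{\pm1}$, and let $B_w$ be the product of these matrices along a word $w$. If $w$ codes the first $k$ runs and $n=n_k$, then $B_w$ equals $P_n=M_{i_0}\cdots M_{i_{n-1}}$ up to powers of $S$ on both sides. By \eqref{e:J}, $P_n^T=JA_nJ^{-1}$. Hence
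\begin{equation}\label{e:AB}
t_k\asymp\|B_w\|,\qquad a_k\asymp\|B_w^{-1}\| .
\end{equation}

\begin{lemma}\label{l:mult}
For all words $w,w'$ we have $\|B_{ww'}\|\ge c\|B_w\|\|B_{w'}\|$. The set of parameters whose code begins with $w$ can be covered by $C\sigma_2/\sigma_3$ balls of radius $\sigma_3/\sigma_1$, where $\sigma_j=\sigma_j(B_w)$.
\end{lemma}
\begin{proof}
The vector of column sums of $P_n$ is $P_n^T\one=\frac12J\xi^{(n)}$, and the sum of its entries is $|\xi^{(n)}|_1$. For $i=i_{n-1}$ we have $\xi^{(n)}_i\ge\frac12|\xi^{(n)}|_1$. So each column other than the $i$-th has sum at least $\frac14|\xi^{(n)}|_1$. The first column of $B_w$ corresponds to the letter $i_n\ne i$. Therefore
$$|B_wx|_1\ge c\|B_w\||x|_1\qquad\text{if }x\ge0\text{ and }x_1\ge\tfrac12|x|_1.$$
Taking $x=B_{w'}\one$ gives the first claim.

Up to cyclic relabelling, the parameters in question are of the form $B_wx/|B_wx|_1$ with $x$ as above. They thus lie in an ellipsoid with semi-axes $C$, $C\sigma_2/\sigma_1$, $C\sigma_3/\sigma_1$. Its major axis is spanned by a nonnegative vector, so it is uniformly transverse to the plane $\sum\ell_j=1$. The intersection with this plane lies in a rectangle with sides $C\sigma_2/\sigma_1$ and $C\sigma_3/\sigma_1$.
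\end{proof}

\subsection{The Gibbs measure}
For $\alpha,\beta\ge0$ with $\alpha-\beta>1$ put
$$\varphi_{\alpha,\beta}(w)=\|B_w\|^{-\alpha}\|B_w^{-1}\|^{\beta},\qquad
P(\alpha,\beta)=\lim_{k\to\infty}\frac1k\log\sum_{|w|=k}\varphi_{\alpha,\beta}(w).$$
By Lemma \ref{l:mult}, $\varphi_{\alpha,\beta}$ is submultiplicative up to a constant, locally uniformly in $(\alpha,\beta)$. Since $\|B_{(p,\pm1)}^{\pm1}\|\asymp p$, the pressure $P$ is finite. It is also convex.

The group generated by the matrices $B_{(p,\pm1)}$ contains $M_1$ and $S$, and hence all the $M_i$. A nonzero subspace invariant under it contains some $e_i$, because the image of $M_i-I$ is $\R e_i$ and the three kernels meet trivially. It is therefore $\R^3$. By the standard compactness argument for irreducible families (\cite[Proposition 2.8]{F}, see also \cite[Section 2]{J}), there is a finite set of words $\mathcal W$ such that for all $w,w'$ some $u\in\mathcal W$ satisfies $\|B^{-1}_{wuw'}\|\ge c\|B_w^{-1}\|\|B_{w'}^{-1}\|$. Consequently $\varphi_{\alpha,\beta}$ is \emph{quasi-multiplicative}: for this $u$,
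$$\varphi_{\alpha,\beta}(wuw')\ge c\,\varphi_{\alpha,\beta}(w)\varphi_{\alpha,\beta}(w').$$

We need two known theorems.

\begin{theorem}[K\"aenm\"aki--Reeve {\cite[Theorems 3.5 and 3.6]{KR}}]\label{t:KR}
Let $\varphi$ be a positive, submultiplicative and quasi-multiplicative function on the words over a countable alphabet, with finite pressure $P$. Then there is an ergodic shift-invariant probability measure $\mu$ with $\mu[w]\asymp e^{-|w|P}\varphi(w)$.
\end{theorem}

It applies to a constant multiple of $\varphi_{\alpha,\beta}$.

\begin{theorem}[Jurga \cite{J}; Jiao--Li--Pan--Xu \cite{JLPX}]\label{t:J}
The dimension $\kappa=\dim_H\RG$ is the infimum of the $s$ for which
$$\sum\frac{\sigma_2}{\sigma_1}\Big(\frac{\sigma_3}{\sigma_1}\Big)^{s-1}<\infty,$$
where the sum is over all finite products of $M_1,M_2,M_3$.
\end{theorem}

Recall that $1<\kappa<2$ \cite{AHS0,GM}. The terms of this series are the numbers $\varphi_{1+s,2-s}(w)$. Each product corresponds to two words $w$, and each word to three products. So $P(1+s,2-s)$ is nonnegative for $1<s<\kappa$ and nonpositive for $\kappa<s<2$. By continuity it vanishes at $s=\kappa$. Put $\varphi=\varphi_{1+\kappa,2-\kappa}$. Theorem \ref{t:KR} gives an ergodic measure $\mu_*$ with
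\begin{equation}\label{e:gibbs}
\mu_*[w]\asymp\varphi(w),\qquad \mu_*[ww']\le C\mu_*[w]\mu_*[w'] .
\end{equation}
The mass of the letter $(p,\pm1)$ is comparable to $p^{1-2\kappa}$, so the cocycle is log-integrable. Define $\lambda_*$ and $\nu_*$ by the almost sure limits, over the prefixes $w$ of length $k$,
$$\tfrac1k\log\|B_w\|\to\lambda_*,\qquad \tfrac1k\log\|B_w^{-1}\|\to\nu_*\lambda_* .$$
The measure $\mu_*$ is ergodic with full support, so almost every sequence codes a point of $\RG$. Giving equal weights to the three cyclic relabellings, we get a $G$-invariant measure on $\RG$. Lemma \ref{l:osc} and \eqref{e:AB} now show that $\lambda_*>0$ and $\frac12\le\nu_*<1$.

\subsection{Simplicity of the spectrum}
We have only the one-sided inequality in \eqref{e:gibbs}, not the bounded distortion used in \cite{AHS}. Instead we compare two Gibbs measures, a device familiar from the theory of matrix equilibrium states \cite{M}.

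\begin{proposition}\label{p:simple}
We have $\nu_*>\frac12$.
\end{proposition}
\begin{proof}
Let $\psi=\varphi_{3\kappa/2,\,0}$. Since $\|B^{-1}\|^2/\|B\|=\sigma_2/\sigma_3$ when $\det B=1$,
$$\psi=\varphi\cdot(\sigma_2/\sigma_3)^{-(2-\kappa)/2}\le\varphi .$$
Suppose that $\nu_*=\frac12$. Then $\frac1k\log(\sigma_2/\sigma_3)\to0$ almost everywhere for $\mu_*$. By \eqref{e:gibbs}, $\sum_{|w|=k}\psi(w)=e^{o(k)}$, so $\psi$ has zero pressure. Its Gibbs measure $\mu_0$ satisfies
$$\mu_0[w]\asymp\psi(w)\le C\mu_*[w]$$
for all $w$. As $\mu_0$ is invariant and $\mu_*$ is ergodic, $\mu_0=\mu_*$. Hence $\psi\asymp\varphi$, and $\sigma_2/\sigma_3$ is bounded on all the matrices $B_w$. But $\sigma_2/\sigma_3\asymp p$ for $B_{(p,1)}$, a contradiction.
\end{proof}

\section{Final estimates}\label{s:final}
Take an admissible open set given by Lemma \ref{l:adm}, and let $U$ be the union of its three cyclic relabellings. Then $U$ is admissible, and there is a word $W$ such that every parameter whose code begins with $W$ lies in $U$. We use the definition of regularity with this $U$, with $\lambda=\lambda_*$ and $\nu=\nu_*$, counting as good only the times at which $W$ occurs in the code. Fix a small $\eps>0$. Constants may now depend on $\eps$.

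\subsection{Large deviations}
\begin{lemma}\label{l:ld}
For each large $k$ there is a set $\mathcal B_k$ of words of length $2k$ such that $\sum_{w\in\mathcal B_k}\mu_*[w]\le Ce^{-ck}$, and (R1) and (R2) hold at time $k$ for every parameter whose code does not begin with a word of $\mathcal B_k$. Moreover, for all small $\tau\ge0$,
\begin{equation}\label{e:mom}
\sum_{|w|=k}\mu_*[w]\,\|B_w\|^{\tau}\le e^{Ck\tau}.
\end{equation}
\end{lemma}
\begin{proof}
Let $f_k\ge0$ be either $\log\|B_w\|$ or $\log\|B_w^{-1}\|$, where $w$ is the prefix of length $k$. Let $\bar f$ be the almost sure limit of $f_k/k$, and put $I_k(\tau)=\int e^{\tau f_k}d\mu_*$.

For some $\tau_0>0$ and all $|\tau|\le\tau_0$, the function $\varphi e^{\tau f}$ is of the form $\varphi_{\alpha,\beta}$ with $\beta>0$ and $\alpha-\beta>1$. So \eqref{e:gibbs} shows that $I_k(\tau)$ is finite and
$$I_{k+k'}(\tau)\le C_0I_k(\tau)I_{k'}(\tau),$$
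with $C_0$ independent of $\tau$. In particular $I_k(\tau_0)\le C^k$. Jensen's inequality then gives $I_k(\tau)\le e^{Ck\tau}$ for $0\le\tau\le\tau_0$, which includes \eqref{e:mom}.

Let $\gamma=\eps\lambda_*/2$ and choose $R$ with $e^{R\gamma/2}>C_0$. By the bound just proved, the functions $e^{\pm Rf_N/N}$ are bounded in $L^2$ for large $N$. They converge almost everywhere, so $I_N(\pm R/N)\to e^{\pm R\bar f}$. Hence, for some large $N$ and $\tau=\pm R/N$,
$$C_0I_N(\tau)\le e^{N(\tau\bar f+|\tau|\gamma/2)} .$$
Submultiplicativity gives $I_k(\tau)\le Ce^{k(\tau\bar f+|\tau|\gamma/2)}$ for all $k$. By Chebyshev's inequality, $\mu_*\{|f_k-k\bar f|>\gamma k\}\le Ce^{-ck}$. In view of \eqref{e:AB}, this deals with (R1).

By ergodicity, the total mass $\chi$ of the words of length $N$ that do not contain $W$ tends to $0$ as $N\to\infty$. The interval $[k,(1+\eps)k]$ contains $r=\lfloor\eps k/N\rfloor$ consecutive blocks of length $N$. By invariance and \eqref{e:gibbs}, the probability that at least half of them do not contain $W$ is at most $(2C)^r\chi^{r/2}$, where $C$ does not depend on $N$. For a fixed large $N$ this is exponentially small in $k$. Outside this event there are at least $r/2\ge\sqrt k$ good times, which is (R2).

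All the events considered depend only on the first $2k$ letters.
\end{proof}

\subsection{Proof of Theorem \ref{t:dim}}
Let $\mathcal E$ be the set of parameters that are not $\eps$-regular. The code of such a parameter begins with a word of $\mathcal B_k$ for infinitely many $k$. Cover the corresponding sets as in Lemma \ref{l:mult}. For small $\gamma>0$, the sum of the $(\kappa-\gamma)$-th powers of the radii coming from $\mathcal B_k$ is at most
$$C\sum_{w\in\mathcal B_k}\frac{\sigma_2}{\sigma_3}\Big(\frac{\sigma_3}{\sigma_1}\Big)^{\kappa-\gamma}
=C\sum_{w\in\mathcal B_k}\varphi(w)\Big(\frac{\sigma_1}{\sigma_3}\Big)^{\gamma}
\le C\sum_{w\in\mathcal B_k}\mu_*[w]\,\|B_w\|^{3\gamma}.$$
Here we used $1/\sigma_3=\sigma_1\sigma_2\le\sigma_1^2$. By the Cauchy--Schwarz inequality and Lemma \ref{l:ld}, the last sum is at most $Ce^{-ck/2+C\gamma k}$. If $\gamma$ is small enough, these bounds are summable over $k$. So $\mathcal E$ has zero Hausdorff measure in dimension $\kappa-\gamma$, and
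$$\dim_H\mathcal E\le\kappa-\gamma<\dim_H\RG .$$
Outside $\mathcal E$, Theorem \ref{t:reg} gives (i) and (ii) with error $C_{\nu_*}\eps$. Since $\eps$ is arbitrarily small, and $\frac12<\nu_*<1$ by Section \ref{s:thermo}, the theorem follows. \qed

\end{document}
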